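\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=23mm, bottom=23mm, left=22mm, right=22mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\bE{\mathbb{E}}
\def\Pb{\mathbb{P}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\SD}{\mathrm{SD}}

\title{An Elementary Protocol for Disjointness under Product Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two players holding independent random subsets of $[n]$ can decide whether their sets are disjoint, with error $\eps$, by exchanging $O(\sqrt{n\log_2(1/\eps)})$ bits. If the sets have mutual information at most $k$, then $O(\sqrt{n(k+1)/\eps})$ bits suffice. These bounds are due to Hunter, Milojevi\'c, Sudakov, and Tomon, who sharpened earlier results of Babai, Frankl, and Simon and of Bottesch, Gavinsky, and Klauck. We give a simpler proof of both bounds, from first principles.

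The proof rests on one sampling lemma: there is a short list of large sets such that two independent inputs are unlikely to be disjoint without one of them avoiding a set on the list. The protocol consists of repeatedly naming such a set and deleting it from the ground set.
\end{abstract}

\maketitle

\section{Introduction}

In two-party communication complexity, Alice holds an input $A$, Bob holds an input $B$, and they send each other bits in order to evaluate a Boolean function $f(A,B)$. The sequence of bits sent is the \emph{transcript}, and the \emph{cost} of a protocol is the length of its longest transcript; see \cite{KN} for an introduction. This note concerns \emph{set disjointness}, where $A,B\subseteq[n]$ and
\[\DISJ_n(A,B)=1\quad\Longleftrightarrow\quad A\cap B=\varnothing.\]

Given a distribution $\mu$ on pairs of inputs and $\eps\in(0,1/2)$, let $D^\mu_\eps(f)$ be the least cost of a deterministic protocol that errs with probability at most $\eps$ when $(A,B)\sim\mu$. For constant error and the worst choice of $\mu$, disjointness requires $\Omega(n)$ bits, as shown by Kalyanasundaram and Schnitger \cite{KS92} and by Razborov \cite{R92}.

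Independent inputs are much easier. Write
\[\SD_\eps(f)=\sup_{\mu=\mu_A\times\mu_B}D^\mu_\eps(f)\]
for the complexity under the hardest \emph{product distribution}. For small constant $\eps$, Babai, Frankl, and Simon \cite{BFS86} placed $\SD_\eps(\DISJ_n)$ between $\Omega(\sqrt n)$ and $O(\sqrt n\log_2 n)$. Bottesch, Gavinsky, and Klauck \cite{BGK15} removed the logarithm by proving the bound $O(\sqrt n\log_2(1/\eps))$, while Andoni, Jiang, and Weinstein \cite{AJW25} obtained $O(\sqrt{n\log_2(1/\eps)}\log_2 n)$, which is better for very small $\eps$.

The paper \cite{BGK15} also treats correlated inputs. If $\mu$ has marginals $\mu_A,\mu_B$, the \emph{mutual information} of $(A,B)\sim\mu$ is
\[I(A:B)=\bE_{(A,B)\sim\mu}\log_2\frac{\mu(A,B)}{\mu_A(A)\mu_B(B)},\]
and it is shown there that $O(\sqrt{n(k+1)}/\eps^2)$ bits suffice when $I(A:B)\leq k$. Recently, Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST26} improved this to $O(\sqrt{n(k+1)/\eps})$. We give a simpler proof of their theorem, in a form that is slightly sharper when $k$ is close to $0$. All implied constants below are absolute.

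\begin{theorem}\label{thm:MI}
Let $\eps\in(0,1/2)$ and $k\geq 0$. If $(A,B)\sim\mu$ are random subsets of $[n]$ with $I(A:B)\leq k$, then
\[D^\mu_\eps(\DISJ_n)\leq O\left(\sqrt{n\Big(\frac k\eps+\log_2\frac1\eps\Big)}\right).\]
In particular, $D^\mu_\eps(\DISJ_n)\leq O\big(\sqrt{n(k+1)/\eps}\big)$.
\end{theorem}

As in \cite{HMST26}, we first prove the case $k=0$, which is the second theorem of that paper.

\begin{theorem}\label{thm:product}
Every $\eps\in(0,1/2)$ satisfies
\[\SD_\eps(\DISJ_n)\leq O\left(\sqrt{n\log_2(1/\eps)}\right).\]
\end{theorem}

Our protocol repeats a single move. Let $\ell\approx\log_2(1/\eps)$, and suppose that $m$ elements of the ground set remain. The players consult a list of $2^{O(\ell)}$ sets of size $\Omega(\sqrt{\ell m})$. A player whose input avoids one of these sets names it, and that set is deleted. This takes $O(\ell)$ bits and lowers $\sqrt m$ by $\Omega(\sqrt\ell)$, so the total cost is $O(\sqrt{n\ell})$. The list itself is chosen at random.

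We know of two earlier proofs without the factor $\log_2 n$. The one in \cite{HMST26} finds large cross-disjoint rectangles, assembles them into a protocol tree in the manner of Nisan and Wigderson \cite{NW}, rebalances the tree, and iterates this construction on halved ground sets. It then reaches correlated inputs through the Substate theorem \cite{JRS02}. The one in \cite{BGK15} has two phases, each with its own analysis. The first makes the inputs small, and the second calls the protocol of H\aa stad and Wigderson \cite{HW} for small sets. The proof below needs no rectangle lemma, rebalancing, small-set protocol, or Substate theorem. Its only tools are the inequalities of Markov and Jensen.

Several of its ingredients come from earlier work. Deleting a large set that one input avoids goes back to \cite{BFS86}. Finding that set among samples of the other player's input is the method of \cite{BGK15} and \cite{AJW25}, whose protocols are the closest to ours, and the threshold $\sqrt{n\log_2(1/\eps)}$ for being large appears in \cite{AJW25}. Letting a player with a small input point to a random set is the idea behind \cite{HW}. Our contribution is to put both kinds of sets on one list and to let the threshold shrink with the ground set. Large and small inputs then make the same progress for the same price, so no second phase is needed.

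\medskip\noindent
\textbf{Paper organization.} Section~\ref{sec:list} constructs the list. Section~\ref{sec:product} gives the protocol and proves Theorem~\ref{thm:product}, and Section~\ref{sec:MI} deduces Theorem~\ref{thm:MI}.

\section{Large sets avoided by one of the inputs}\label{sec:list}

Call a pair of sets $(A,B)$ \emph{bad} for a family $\cF$ if $A\cap B=\varnothing$, but every member of $\cF$ meets both $A$ and $B$.

\begin{lemma}\label{lemma:list}
Let $\ell$ be a positive integer, let $X$ be a set of size $m\geq 9\ell$, and let $A,B$ be independent random subsets of $X$. Then there is a family $\cF$ of at most $2^{4\ell+3}$ subsets of $X$, each of size at least $\frac12\sqrt{\ell m}$, such that
\[\Pb\big[(A,B)\text{ is bad for }\cF\big]\leq 2^{-\ell-1}.\]
\end{lemma}

\begin{proof}
The idea is that if $A$ is large and $B$ avoids it, then $B$ should also avoid a large resampled copy of $A$, whereas if $A$ is small, then $A$ should avoid one of several uniformly random sets.

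Put $s=\lfloor\sqrt{\ell m}\rfloor$ and $N=2^{4\ell+2}$, so that $\frac12\sqrt{\ell m}\leq s\leq m/3$. Sample $A_1,\dots,A_N$ from the distribution of $A$, and sample $R_1,\dots,R_N$ uniformly from the $s$-element subsets of $X$, all independently of each other and of $(A,B)$. Let $\cF$ consist of those sampled sets that have at least $s$ elements.

Suppose first that $(A,B)$ is bad and $|A|\geq s$, and write $A_0=A$. Then $i=0$ is the only index in $\{0,\dots,N\}$ for which $|A_i|\geq s$ and $A_i\cap B=\varnothing$. The sets $A_0,\dots,A_N$ are i.i.d.\ and independent of $B$, so each index is equally likely to be the only one with this property. Hence this case has probability at most $1/(N+1)\leq 2^{-\ell-2}$.

Now fix any value of $A$ with $|A|<s$. Exposing the elements of $R_i$ one at a time, and using $1-x\geq 4^{-x}$ for $0\leq x\leq 1/2$, we get
\[\Pb[R_i\cap A=\varnothing]=\prod_{j=0}^{s-1}\Big(1-\frac{|A|}{m-j}\Big)\geq\Big(1-\frac{3s}{2m}\Big)^s\geq 2^{-3s^2/m}\geq 2^{-3\ell}.\]
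For $(A,B)$ to be bad, every $R_i$ must meet $A$, which has probability at most $(1-2^{-3\ell})^N\leq \exp(-2^{\ell+2})\leq 2^{-\ell-2}$.

Adding the two cases, $(A,B)$ is bad for the random family $\cF$ with probability at most $2^{-\ell-1}$. Some fixed choice of $\cF$ does at least as well as this average.
\end{proof}

\section{The Protocol for Product Distributions}\label{sec:product}

In a deterministic protocol, each message depends only on the sender's input and the earlier messages. The inputs producing a given partial transcript therefore form a product set $\cA\times\cB$. In particular, independent inputs remain independent when we condition on the transcript so far, and so Lemma~\ref{lemma:list} can be applied afresh in every round.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $A,B$ be independent and put $\ell=\lceil\log_2(1/\eps)\rceil$. We may assume that $\ell\leq n$, since otherwise Alice can afford to send her whole input. Let $r=\lceil4\sqrt{n/\ell}\rceil$.

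\medskip\noindent
\textbf{The protocol.} The players start with $X=[n]$ and play at most $2r$ rounds, each as follows.
\begin{itemize}
\item If $|X|<9\ell$, Alice sends $A\cap X$ using $|X|$ bits, Bob announces whether it is disjoint from $B$, and they stop with this answer.
\item Otherwise, let $\cF$ be the family given by Lemma~\ref{lemma:list} for $A\cap X$ and $B\cap X$, conditioned on the transcript so far. Each player names the first member of $\cF$ disjoint from their own input, or says that there is none. The named sets are deleted from $X$. If no set is named, we call the round \emph{wasted}.
\end{itemize}
If they have not stopped after $2r$ rounds, they answer ``not disjoint''. The family $\cF$ and its ordering are agreed in advance for each transcript, with $\cF$ empty for transcripts of probability zero. Thus a round takes $O(\ell)$ bits, and the cost is $O(r\ell)=O(\sqrt{n\ell})$.

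\medskip\noindent
\textbf{The error.} No element of $A\cap B$ is ever deleted. So the answer can be wrong only if $A\cap B=\varnothing$ and all $2r$ rounds are of the second kind. Such a round, if it starts with $|X|=m$ and is not wasted, decreases $\sqrt{|X|}$ by at least
\[\sqrt m-\sqrt{m-\tfrac12\sqrt{\ell m}}\;\geq\;\frac{\frac12\sqrt{\ell m}}{2\sqrt m}=\frac{\sqrt\ell}{4}.\]
This can happen at most $4\sqrt{n/\ell}\leq r$ times, so an error requires at least $r$ wasted rounds.

Let $W$ be the number of wasted rounds if $A\cap B=\varnothing$, and let $W=0$ otherwise. A round contributes to $W$ only if $(A\cap X,B\cap X)$ is bad for its family $\cF$. Given any transcript of the earlier rounds, this has probability at most $2^{-\ell-1}\leq\eps/2$. Hence $\bE[W]\leq r\eps$, and Markov's inequality gives
\[\Pb[\text{the answer is wrong}]\leq\Pb[W\geq r]\leq\eps.\qedhere\]
\end{proof}

\section{Inputs with Bounded Mutual Information}\label{sec:MI}

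Following \cite{BGK15,HMST26}, we handle correlated inputs by running a protocol that has very small error under a product distribution. Where those papers use the Substate theorem, one application of Jensen's inequality is enough. The computation is the standard one behind the Donsker--Varadhan inequality.

\begin{proof}[Proof of Theorem~\ref{thm:MI}]
Let $\pi=\mu_A\times\mu_B$ be the product of the marginals of $\mu$, and put $t=k/\eps+1$. Apply Theorem~\ref{thm:product} to $\pi$ with error $\delta=\eps2^{-t-1}$. Since $\log_2(1/\delta)=k/\eps+\log_2(1/\eps)+2$, the resulting protocol has the required cost.

Let $S$ be the set of inputs on which it errs, so that $\pi(S)\leq\delta$. By the concavity of the logarithm,
\begin{align*}
t\mu(S)-I(A:B)&=\bE_{(A,B)\sim\mu}\log_2\frac{2^{t\mathbf 1_S(A,B)}\,\pi(A,B)}{\mu(A,B)}\\
&\leq\log_2\sum_{a,b\subseteq[n]}2^{t\mathbf 1_S(a,b)}\,\pi(a,b)\leq\log_2(1+2^t\delta)=\log_2\Big(1+\frac\eps2\Big)\leq\eps.
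\end{align*}
Therefore $t\mu(S)\leq k+\eps=t\eps$, and the same protocol errs with probability at most $\eps$ under $\mu$. The last assertion of the theorem follows from $\log_2(1/\eps)\leq1/\eps$.
\end{proof}

\begin{thebibliography}{HMST26}

\bibitem[AJW25]{AJW25}
A.~Andoni, S.~Jiang, and O.~Weinstein.
A framework for building data structures from communication protocols.
arXiv:2506.20761, 2025.

\bibitem[BFS86]{BFS86}
L.~Babai, P.~Frankl, and J.~Simon.
Complexity classes in communication complexity theory.
In \emph{Proceedings of the 27th FOCS}, pages 337--347, 1986.

\bibitem[BGK15]{BGK15}
R.~Bottesch, D.~Gavinsky, and H.~Klauck.
Correlation in hard distributions in communication complexity.
In \emph{Proceedings of APPROX/RANDOM}, 2015. arXiv:1508.05189.

\bibitem[HMST26]{HMST26}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon.
Communication complexity of disjointness under product distributions.
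arXiv:2603.19490, 2026.

\bibitem[HW07]{HW}
J.~H\aa stad and A.~Wigderson.
The randomized communication complexity of set disjointness.
\emph{Theory of Computing}, 3:211--219, 2007.

\bibitem[JRS02]{JRS02}
R.~Jain, J.~Radhakrishnan, and P.~Sen.
Privacy and interaction in quantum communication complexity and a theorem about the relative entropy of quantum states.
In \emph{Proceedings of the 43rd FOCS}, pages 429--438, 2002.

\bibitem[KN97]{KN}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem[KS92]{KS92}
B.~Kalyanasundaram and G.~Schnitger.
The probabilistic communication complexity of set intersection.
\emph{SIAM Journal on Discrete Mathematics}, 5:545--557, 1992.

\bibitem[NW95]{NW}
N.~Nisan and A.~Wigderson.
On rank vs.\ communication complexity.
\emph{Combinatorica}, 15:557--565, 1995.

\bibitem[Raz92]{R92}
A.~A. Razborov.
On the distributional complexity of disjointness.
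\emph{Theoretical Computer Science}, 106:385--390, 1992.

\end{thebibliography}

\end{document}
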